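# Cancelling Envy in Two-Sided Matching

Claude

*Autonomous unpublished manuscript*

## Abstract

We study markets with $n$ agents on each side, in which every agent is matched to $d$ agents on the other side and has additive preferences over them. Freeman, Micha and Shah (2021) asked whether some such matching is always envy-free up to one match on both sides (DEF1). We show that it is not. There is an explicit binary counterexample with $n=32$ and $d=4$, and there are counterexamples for every $d\ge2$.

We then determine how far the guarantee must be relaxed. With $s=\min\{d,n-d\}$, removing $\Theta(\min\{s,\sqrt{s\log(n/s)}\})$ matches is sufficient and sometimes necessary. When a perfect matching is chosen every day, the best guarantee that holds up to each day is $\Theta(\sqrt n)$. When matches are made one at a time, with no degree constraints, no constant guarantee is possible. This answers the primary open question of Gollapudi, Kollias and Plaut (2020).

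## 1 Introduction

When indivisible goods are divided among agents, envy-freeness up to one good (EF1) can always be achieved [Lipton et al., 2004]. In many applications, however, the goods are themselves agents. Students are assigned to mentors, workers to clients, and drivers to riders. Each match adds to two bundles at once, and both sides expect fair treatment.

Two-sided EF1 has been considered on three time scales.

- **(1)** *One shot:* every agent receives $d$ distinct partners, and the result should be fair [Freeman et al., 2021].
- **(2a)** *Up to each day:* a perfect matching is chosen every day, and the accumulated matches should be fair after each day [Gollapudi et al., 2020].
- **(2b)** *Up to each match:* matches are made one at a time, forever, and should be fair after each one [Gollapudi et al., 2020].

The known positive results restrict the market, for example to identical rankings or to symmetric binary values. The known negative results demand something extra: stochastic dominance, maximum welfare, or robustness to changing values. This leaves the basic question.

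> *Under fixed additive preferences, can both sides be guaranteed EF1? If not, how many matches must be removed to eliminate envy?*

### 1.1 Our Results & Techniques

We write DEF$c$ for envy-freeness up to $c$ matches on both sides. Table 1 summarizes the results.

| Setting | Previously known | This paper |
|---|---|---|
| One shot, DEF1 | Exists for identical rankings; open in general | Fails for every $d\ge2$ (Theorems 2, 5) |
| One shot, least $c$ | No lower bound above $1$ | $\Theta(\min\{s,\sqrt{s\log(n/s)}\})$ (Theorems 1, 3) |
| One shot, least $c$ for $n\gg d$ | No lower bound above $1$ | $d/2+O(1)$ (Theorems 4, 5) |
| Up to each day | DEF1 fails if values change over time | $\Theta(\sqrt n)$ for fixed values (Theorem 6) |
| Up to each match | DEF1 open | No constant $c$ suffices (Theorem 7) |

*Table 1: Guarantees with $n$ agents per side. Here $s=\min\{d,n-d\}$.*

A notion of *cancellation* appears in the work of Cookson, Ebadian and Shah [2024] on temporal fair division. They consider pairs of two-agent allocations whose envy cancels out, such as a partition and its mirror image. Their envy-balancing lemma picks one allocation from each pair so that envy stays small, and they extend it to every set of a laminar family. Our proofs involve cancellation in two ways.

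**Cancellation as an algorithm.** In Section 3.1, we pair up the agents of one side. Each pair can be split in two mirror-image ways, and we choose among them so that all $n$ agents of the other side see two nearly equal halves. The greedy choice of Cookson et al. is specific to two agents; ours is made by partial coloring. Recursing yields a laminar family, and from it a cyclic order in which every arc is balanced.

**Cancellation as an obstruction.** In Section 3.2, we make the two sides cancel each other: in every possible match, exactly one partner likes the other. In any regular matching, the agents' gains and losses relative to their proportional shares then sum to zero. Low envy is therefore possible only if a typical agent values *every* bundle at not much more than her share. Suitable preferences rule this out.

Section 4 sharpens the bounds for small degrees, and Section 5 treats repeated matching.

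### 1.2 Related Work

**Two-sided fairness.** Freeman et al. [2021] introduce DEF1. They achieve its stochastic-dominance strengthening when each side has a common ranking, show that this strengthening can fail in general, and leave DEF1 itself open. Tröbst and Vazirani [2023] show that envy-freeness can conflict with efficiency for fractional two-sided matchings. Our impossibilities need no efficiency requirement.

**Repeated matching.** Gollapudi et al. [2020] call requirements (2a) and (2b) *EF1-over-rounds* and *EF1-over-time*. They achieve the former for symmetric binary values. For asymmetric values, they show that it can fail if values change over time or if every day's matching must have maximum weight. They name the existence of the latter as their primary open question. Cookson et al. [2024] mention both two-sided models as related work but do not study them.

**Discrepancy.** Manurangsi and Suksompong [2022] connect fair division among groups to discrepancy. Their lower bounds put agents with complementary valuations in one group, and were improved by Caragiannis et al. [2025] using random instances and by Manurangsi and Meka [2026]. There, many agents are forced to share one bundle. Here each agent has her own bundle, and the complementarity is between the two sides. Our upper bound uses partial coloring [Spencer, 1985; Lovett and Meka, 2015], recursive halving [Doerr and Srivastav, 2003], and the dyadic decomposition of prefixes that is standard for the discrepancy of permutations. The round-robin construction of Freeman et al. also has a cyclic structure.

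## 2 Preliminaries

### 2.1 Model

**Agents and valuations.** A *market* has two sides $L$ and $R$ with $|L|=|R|=n\ge2$. Each agent $a$ has a nonnegative additive valuation $v_a$ over the other side. A *top set* of $a$ is a set $\{g:v_a(g)\ge\theta\}$. When values lie in $\{0,1\}$, we say that $a$ *likes* $g$ if $v_a(g)=1$.

**Matchings.** A *multi-matching* $X$ is a multiset of pairs from $L\times R$. The *bundle* $X_a$ is the multiset of partners of $a$. Sizes, values and intersections are counted with multiplicity. We call $X$ *$d$-regular* if all bundles have size $d$. A *complete matching of degree $d$* is a $d$-regular multi-matching with no repeated pair.

### 2.2 Fairness Desiderata

**Definition 1 (DEF$c$).** A multi-matching $X$ is DEF$c$ if, for all $a,b$ on the same side, there is $S\subseteq X_b$ with $|S|\le c$ and $v_a(X_a)\ge v_a(X_b\setminus S)$.

**Definition 2 (SD-DEF$c$).** A multi-matching $X$ is SD-DEF$c$ if $|X_b\cap T|\le|X_a\cap T|+c$ for all $a,b$ on the same side and all top sets $T$ of $a$.

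SD-DEF$c$ implies DEF$c$. Indeed, delete from $X_b$ the $c$ partners that $a$ values most, or all of them if there are fewer. What remains has at most $|X_a\cap T|$ members in each top set $T$. Integrating over $\theta$ gives the comparison of values.

For $1\le d\le n-1$, let $c(n,d)$ be the least $c$ such that every market has a DEF$c$ complete matching of degree $d$. Define $c^{\mathrm{rep}}(n,d)$ in the same way for $d$-regular multi-matchings. Then
$$1\le c^{\mathrm{rep}}(n,d)\le c(n,d).$$
For the first inequality, let all left agents value only one right agent, the same for all. Some left agent is matched to her and some is not.

For $0<s\le n$, define
$$\varphi(s)=\sqrt{s\ln(4n/s)}.$$
This function is increasing, and $\varphi(s/2^u)\le2^{-u/2}\sqrt{1+u}\,\varphi(s)$ for $u\ge0$. Hence
$$\sum_{u\ge0}\varphi(s/2^u)=O(\varphi(s)).\tag{1}$$
All hidden constants are absolute.

### 2.3 Known Results

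Besides the Chebyshev, Chernoff and Paley–Zygmund inequalities, we use three results.

**Fact 1** [Lovett and Meka, 2015]**.** *Let $w_1,\dots,w_m\in\mathbb R^k$, $x\in[-1,1]^k$ and $0<\delta<0.1$. Let $\lambda_1,\dots,\lambda_m\ge0$ satisfy $\sum_p e^{-\lambda_p^2/16}\le k/16$. In expected time polynomial in $m$, $k$ and $1/\delta$, one can find $x'\in[-1,1]^k$ such that $|\langle x'-x,w_p\rangle|\le\lambda_p\|w_p\|_2$ for all $p$, and at least $k/2$ coordinates of $x'$ have absolute value at least $1-\delta$.*

**Fact 2** [Erdős, 1945]**.** *If $|y_1|,\dots,|y_n|\ge p>0$ and the $\varepsilon_j$ are independent uniform signs, then $\sum_j\varepsilon_jy_j$ lies in any given half-open interval of length $2p$ with probability at most $\binom n{\lfloor n/2\rfloor}2^{-n}\le1/\sqrt n$.*

**Fact 3** [Biswas and Barman, 2018]**.** *Given $n$ additive agents and goods partitioned into categories of size $n$, there is an EF1 allocation that gives each agent exactly one good from each category.*

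## 3 General Degrees

This section determines $c(n,d)$ up to a constant factor for all $n$ and $d$.

### 3.1 Possibilities

**Theorem 1.** *Let $1\le d\le n-1$ and $s=\min\{d,n-d\}$. Every market has a complete matching of degree $d$ that is SD-DEF$c$ for $c=O(\min\{s,\varphi(s)\})$. It can be computed in expected polynomial time.*

We begin with a version of envy balancing for many agents. Lemmas 1 and 2 are stated for $R$, and hold for $L$ by symmetry.

**Lemma 1 (Many-Agent Envy Balancing).** *Let $S\subseteq R$ have size $m\ge2$. In expected polynomial time, $S$ can be split into parts $S^+$ and $S^-$ of sizes $\lceil m/2\rceil$ and $\lfloor m/2\rfloor$ such that*
$$\big||S^+\cap T|-|S^-\cap T|\big|=O(\varphi(m))$$
*for every top set $T$ of every left agent.*

*Proof.* Group $S$ arbitrarily into ordered pairs $e=(g_e,g'_e)$. If one agent is left over, put her in $S^+$. A sign $x_e=1$ puts $g_e$ in $S^+$ and $g'_e$ in $S^-$, and $x_e=-1$ does the opposite. For $B\subseteq R$, let $w_B(e)=\mathbf 1_B(g_e)-\mathbf 1_B(g'_e)$. Since $\varphi(m)\ge1$, it suffices to find signs with $|\langle x,w_T\rangle|=O(\varphi(m))$ for every $T$.

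Start from $x=0$, where the two options of every pair cancel exactly. Let $\delta=1/(20n)$, and call a pair *live* if $|x_e|<1-\delta$. We proceed in phases, changing only live coordinates.

Suppose that $k\ge1$ pairs are live. For each left agent, list their $2k$ members in non-increasing order of her value. For each power of two $\beta\le2k$, cut this list into consecutive blocks of length $\beta$, discarding any remainder. Put $y_\beta=2k/\beta$. Over all left agents, there are at most $ny_\beta$ blocks $B$ of length $\beta$, and each has $\|w_B\|_2\le\sqrt\beta$. Give these blocks the threshold
$$\lambda_\beta=4\sqrt{\ln(32ny_\beta^2/k)}.$$
Fact 1 applies to the live coordinates, because
$$\sum_\beta ny_\beta\,e^{-\lambda_\beta^2/16}=\frac k{32}\sum_\beta\frac\beta{2k}\le\frac k{16}.$$

A top set $T$ meets its agent's list in a prefix, and a prefix is a disjoint union of blocks of distinct lengths. So this phase changes $\langle x,w_T\rangle$ by at most
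$$\sum_\beta\lambda_\beta\sqrt\beta\le\sum_{u\ge0}4\sqrt{\frac{2k}{2^u}\ln\frac{128\cdot4^un}{k}}=O(\varphi(k)).$$

Each phase at least halves the number of live pairs. By (1), the total change is $O(\varphi(m))$. Finally, round each coordinate to its sign, which changes $\langle x,w_T\rangle$ by at most $m\delta\le1$. ∎

> **Algorithm 1: Cyclic Matching**
>
> 1. Define $\textsf{Order}(S)$ recursively. If $|S|=1$, return its member. Otherwise split $S$ by Lemma 1, and return $\textsf{Order}(S^+)$ followed by $\textsf{Order}(S^-)$.
> 2. Let $(i_0,\dots,i_{n-1})=\textsf{Order}(L)$ and $(j_0,\dots,j_{n-1})=\textsf{Order}(R)$.
> 3. Match each $i_p$ to $j_{p+1},\dots,j_{p+d}$, with indices modulo $n$.

An *arc* is a set of cyclically consecutive agents in one of these orders.

**Lemma 2.** *For every arc $I\subseteq R$ of length $1\le\ell\le n-1$ and every top set $T$ of a left agent,*
$$\Big||I\cap T|-\frac\ell n|T|\Big|=O\big(\varphi(\min\{\ell,n-\ell\})\big).$$

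*Proof.* Fix $T$. For nonempty $S\subseteq R$, write $\pi(S)=|S\cap T|/|S|$ and $D(S)=|S\cap T|-|S||T|/n$. The sets visited by the recursion form a binary tree with root $R$.

*Tree nodes.* Let $S'$ be a child of a node $S$ of size $m$, so that $m/3\le|S'|\le2m/3$. By Lemma 1, $|S'\cap T|$ is within $O(\varphi(m))$ of $|S\cap T|/2$. Also, $|S'|\pi(S)$ is within $1/2$ of $|S\cap T|/2$. Hence
$$|\pi(S')-\pi(S)|=O(\varphi(m)/m).$$
Now let $S$ be any node, of size $m$. Its $u$-th ancestor has size $M\ge(3/2)^um$, so $\varphi(M)/M\le(2/3)^{u/2}\varphi(m)/m$. Summing along the path to the root gives
$$|D(S)|=m\,|\pi(S)-\pi(R)|=O(\varphi(m)).$$

*Intervals.* An interval $I$ of length $\ell$ in the linear order is the disjoint union of the maximal nodes it contains. At most two of these have any given depth. A node at depth $h$ has size $\lfloor n/2^h\rfloor$ or $\lceil n/2^h\rceil$, and exists only if $n/2^h>1/2$. Its size is therefore within a factor of two of $n/2^h$. So for each $u\ge0$, only $O(1)$ of the maximal nodes have size in $(\ell/2^{u+1},\ell/2^u]$. As $D$ is additive, (1) gives $|D(I)|=O(\varphi(\ell))$.

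*Arcs.* An arc is a disjoint union of at most two intervals, so the same bound holds for it. Its complement is an arc of length $n-\ell$, and $D(R\setminus I)=-D(I)$. ∎

*Proof of Theorem 1.* In Algorithm 1, every bundle on either side is an arc of length $d$. By Lemma 2, two bundles on the same side differ by $O(\varphi(s))$ on each top set. They also differ by at most $s$, since $|X_b\setminus X_a|\le\min\{d,n-d\}$. The algorithm invokes Lemma 1 fewer than $2n$ times. ∎

### 3.2 Impossibilities

**Definition 3 (Cancelling Market).** A market is *cancelling* if all values lie in $\{0,1\}$ and $v_i(j)+v_j(i)=1$ for all $i\in L$ and $j\in R$.

Let $X$ be $d$-regular. The *share* $\sigma_a$ of agent $a$ is $d/n$ times her value for the whole other side. By regularity, $\sigma_a$ is the average of $v_a(X_b)$ over the agents $b$ on her side. Her *excess* is
$$e_a=\max_b v_a(X_b)-\sigma_a\ge0.$$

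**Lemma 3 (Cancellation Lemma).** *Let $X$ be a $d$-regular multi-matching in a cancelling market.*

1. *If $X$ is DEF$c$, then $\sum_a e_a\le2nc$.*
2. *If $X$ is DEF1 and all shares are integers, then $v_a(X_a)=\sigma_a$ for every agent $a$.*

*Proof.* Each of the $dn$ matches is liked by exactly one partner, so
$$\sum_a v_a(X_a)=dn=\frac dn\cdot n^2=\sum_a\sigma_a.\tag{2}$$
DEF$c$ gives $\sigma_a+e_a\le v_a(X_a)+c$. Summing over the $2n$ agents proves the first part.

For the second part, suppose that $v_a(X_a)\le\sigma_a-1$. Since $\sigma_a$ is an average, $a$ values some other bundle above $\sigma_a$, and so at $\sigma_a+1$ or more. This violates DEF1. Thus $v_a(X_a)\ge\sigma_a$ for all $a$, and (2) forces equality. ∎

This already answers the question of Freeman et al.

**Theorem 2.** *There is a market with $n=32$ and values in $\{0,1\}$ in which no $4$-regular multi-matching is DEF1. In particular, no complete matching of degree $4$ is DEF1.*

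*Proof.* Let $L$ consist of the $32$ affine functions $f:\mathbb F_2^4\to\mathbb F_2$. Let $R$ contain two agents for each point $x\in\mathbb F_2^4$. Agent $f$ likes an agent at $x$ exactly when $f(x)=1$, and an agent at $x$ likes $f$ exactly when $f(x)=0$. This market is cancelling.

Every right agent and every nonconstant function likes $16$ agents, and so has share $2$. The two constant functions have shares $0$ and $4$. By Lemma 3, a $4$-regular DEF1 multi-matching gives every nonconstant function value exactly $2$.

Take the bundle of any left agent. It involves at most four points of $\mathbb F_2^4$, and these lie on an affine hyperplane. Some nonconstant $f$ equals $1$ on that hyperplane. She values this bundle at $4$ and her own at $2$, which contradicts DEF1. ∎

We next show that Theorem 1 is tight.

**Theorem 3.** *For $1\le d\le n-1$ and $s=\min\{d,n-d\}$,*
$$c(n,d)=\Theta(\min\{s,\varphi(s)\}).$$
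*For $d\le n/2$, the same holds for $c^{\mathrm{rep}}(n,d)$. The lower bounds hold with values in $\{0,1\}$.*

We need a tail estimate. Its proof uses the grouping argument of Montgomery-Smith [1990].

**Lemma 4.** *Let $1\le q\le d$ be integers, let the $\alpha_j$ be positive integers with sum at least $d/2$, and let the $\varepsilon_j$ be independent uniform signs. Then*
$$\Pr\Big[\sum_j\alpha_j\varepsilon_j\ge\sqrt{qd}/8\Big]\ge22^{-q}.$$

*Proof.* Let $\theta=d/(8q)$, and call $\alpha_j$ *heavy* if $\alpha_j\ge\theta$.

Suppose the heavy weights total at least $d/4$. Select $q$ of them, or all of them if there are fewer. The selected weights total at least $d/8\ge\sqrt{qd}/8$, and their signs are all positive with probability at least $2^{-q}$.

Otherwise the light weights total at least $d/4=2q\theta$. Greedily select $q$ disjoint groups of them, each with total in $[\theta,2\theta)$. The signed sum $Y$ of a group satisfies $\mathbb EY^2\ge\theta$, since the weights are integers, and $\mathbb EY^4\le3(\mathbb EY^2)^2$. Paley–Zygmund and symmetry give $\Pr[Y\ge\sqrt\theta/2]\ge3/32>1/11$. So with probability at least $11^{-q}$, the selected terms sum to at least $q\sqrt\theta/2\ge\sqrt{qd}/8$.

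In both cases, the unselected terms independently have a nonnegative sum with probability at least $1/2$. ∎

**Lemma 5.** *Let $n\ge2^{20}$ and $1\le d\le n/2$. There is a cancelling market in which every $d$-regular multi-matching satisfies*
$$\sum_{i\in L}e_i=\Omega(n\min\{d,\varphi(d)\}).$$

*Proof.* Choose independent uniform vectors $h_i\in\{-1,1\}^R$ for $i\in L$. Let $i$ like $j$ if $h_i(j)=1$, and let $j$ like $i$ otherwise. View a multiset of $d$ right agents as a vector $x\in\mathbb Z_{\ge0}^R$, and put $\tilde x=x-\frac dn\mathbf 1$. The coordinates of $\tilde x$ sum to zero, so
$$e_i=\tfrac12\max_x\langle h_i,\tilde x\rangle,\tag{3}$$
where $x$ ranges over the left agents' bundles. Let $\rho=n/d$.

**Case 1: $\rho\ge2^{20}$.** Set
$$q=\min\{d,\lfloor\log_{22}\sqrt\rho\rfloor\},\qquad r=22^q\le\sqrt\rho,\qquad\tau=\sqrt{qd}/8.$$
Then $q\ge1$ and $\tau=\Omega(\min\{d,\varphi(d)\})$.

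For a sequence $x^1,\dots,x^r$ of multisets of size $d$, let $U_k$ be the union of the supports of $x^1,\dots,x^{k-1}$. Call the sequence *fresh* if each $x^k$ has weight at least $d/2$ outside $U_k$. The left bundles of any $d$-regular multi-matching contain a fresh sequence, which can be chosen greedily. Indeed, $|U_k|\le rd\le n/2$, so the average left bundle has weight $d|U_k|/n\le d/2$ inside $U_k$.

Fix a fresh sequence, and let $h$ be a uniform sign vector. Write $\langle h,x^k\rangle=F_k+O_k$, where $F_k$ collects the coordinates outside $U_k$ and $O_k$ those inside. The $F_k$ depend on disjoint coordinates. By Lemma 4, some $F_k$ is at least $\tau$ with probability at least $1-(1-1/r)^r\ge1/2$.

The event that $k$ is the *last* index with $F_k\ge\tau$ depends only on coordinates outside $U_k$. It is thus independent of the symmetric variable $O_k$. Summing over $k$ gives
$$\Pr\big[\max_k\langle h,x^k\rangle\ge\tau\big]\ge1/4.$$
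By Chebyshev's inequality,
$$\Pr\Big[\frac dn\langle h,\mathbf 1\rangle\ge\frac\tau2\Big]\le\frac{256}{q\rho}\le\frac18.$$
So $\max_k\langle h,\tilde x^k\rangle\ge\tau/2$ with probability at least $1/8$. By the Chernoff bound, this holds for at least $n/16$ of the vectors $h_i$, except with probability at most $e^{-n/64}$.

The number of sequences is at most
$$\binom{n+d-1}d^r\le(2e\rho)^{dr}\le\exp\Big(\frac{n\ln(2e\rho)}{\sqrt\rho}\Big)<e^{n/64},$$
where the last step uses $\rho\ge2^{20}$. Hence one choice of the $h_i$ works for all fresh sequences. By (3), every $d$-regular multi-matching then has at least $n/16$ left agents with excess at least $\tau/4$.

**Case 2: $2\le\rho<2^{20}$.** Let $p=d/n\le1/2$ and $k=\lfloor\sqrt n/400\rfloor$. As in Manurangsi and Meka [2026], we use that integrality keeps $\tilde x$ away from zero: each of its coordinates has absolute value at least $p$. For a fixed $x$, Fact 2 gives
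$$\Pr\big[|\langle h_i,\tilde x\rangle|<kp\big]\le k/\sqrt n\le1/400.$$
The probability that this happens for at least $n/2$ agents $i$ is at most $2^n400^{-n/2}=10^{-n}$. There are at most $4^n$ multisets of size $d$. Hence some choice of the $h_i$ satisfies
$$\sum_{i\in L}|\langle h_i,\tilde x\rangle|\ge nkp/2\quad\text{for all }x.$$

Now fix a $d$-regular multi-matching. For each $i$, the numbers $\langle h_i,\tilde x\rangle$ sum to zero over the $n$ left bundles. Their maximum is therefore at least half their mean absolute value. By (3),
$$\sum_{i\in L}e_i\ge nkp/8=\Omega(n^{3/2})=\Omega(n\varphi(d)).\qquad∎$$

*Proof of Theorem 3.* The upper bounds follow from Theorem 1. For $n<2^{20}$, the lower bounds follow from $c^{\mathrm{rep}}(n,d)\ge1$. For $n\ge2^{20}$ and $d\le n/2$, combine Lemmas 3 and 5.

For $n\ge2^{20}$ and $d>n/2$, take the market of Lemma 5 for degree $n-d$ and negate every $h_i$. The complement in $L\times R$ of a complete matching of degree $d$ is $(n-d)$-regular, and complementation negates each $\tilde x$. The two negations cancel in (3). So the excesses obey the bound of Lemma 5 for degree $n-d$, and Lemma 3 applies again. ∎

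## 4 Small Degrees

Every matching of degree $d$ is trivially DEF$d$. We show that in large markets one can improve on this by a factor of two, and essentially no more.

### 4.1 Possibilities

The idea is to let each side choose about half of the matches.

**Theorem 4.** *We have $c^{\mathrm{rep}}(n,d)\le\lceil d/2\rceil+1$. If $n\ge2d^2$, then $c(n,d)\le\lceil d/2\rceil+2$.*

*Proof.* For the first bound, make $\lceil d/2\rceil$ copies of $R$, treat each copy as a category, and allocate them to $L$ by Fact 3. Likewise allocate $\lfloor d/2\rfloor$ copies of $L$ to $R$. The union is $d$-regular. To eliminate envy toward $b$, remove the at most $\lceil d/2\rceil$ matches that $b$ obtained through the other side's allocation, and then one more.

For the second bound we may assume $d\ge4$. Let $k=\lfloor d/2\rfloor-1$. Split $R$ into $k$ groups, each of size at least $\lfloor n/k\rfloor\ge n/(k+1)$. For each group, form a category of $n$ copies of its members, using each member at most $k+1$ times. Allocate these to $L$ by Fact 3. Each left agent receives $k$ distinct partners. Do the same with the sides reversed, and let $G$ be the set of all resulting pairs. Every degree in $G$ is at most $2k+1\le d-1$.

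Let $F$ be a largest set of further pairs such that all degrees in $G\cup F$ are at most $d$. Suppose $G\cup F$ is not $d$-regular. Then some $i\in L$ and $j\in R$ have degree below $d$. Every left agent of degree below $d$ is matched to $j$, since otherwise $F$ could be enlarged. Every other left agent lies in a pair of $F$. Hence $|F|>n-d$.

At most $2d(d-1)<n-d$ pairs of $F$ contain a partner of $i$ or of $j$. Choose $(i',j')\in F$ containing neither. Replacing it by $(i,j')$ and $(i',j)$ enlarges $F$, a contradiction.

So $G\cup F$ is a complete matching of degree $d$. Each bundle consists of $k$ partners from an EF1 allocation and $d-k$ others. The matching is therefore DEF$c$ for $c=d-k+1=\lceil d/2\rceil+2$. ∎

### 4.2 Impossibilities

**Theorem 5.** *For every $d\ge2$ there is $n_0=2^{O(d)}$ such that $c^{\mathrm{rep}}(n,d)\ge\lfloor d/2\rfloor+1$ for all $n\ge n_0$, even with values in $\{0,1\}$.*

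We first show that almost every agent can be made to see a bundle that she likes entirely.

**Lemma 6.** *For every integer $\Delta\ge2$ there is $n_0=2^{O(\Delta)}$ such that, for all $n\ge n_0$, some cancelling market has the following property. Let $X$ be a multi-matching whose bundles have size at most $\Delta$. Let $P$ be a set of at least $n/\Delta$ agents on one side, all with nonempty bundles. Then all but at most $\sqrt n$ agents on that side like every member of $X_b$ for some $b\in P$.*

*Proof.* A nonempty bundle meets at most $\Delta^2$ bundles, including itself. So $P$ contains $r=\lceil n/\Delta^3\rceil$ agents with pairwise disjoint bundles.

Take the random cancelling market from the proof of Lemma 5. Fix a list of $r$ disjoint subsets of one side, each of size at most $\Delta$. An agent of the opposite side *fails* if she likes none of these sets entirely. These agents fail independently, each with probability at most $\exp(-2^{-\Delta}r)$.

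There are two sides, at most $(n+1)^n$ lists per side, and at most $2^n$ possible sets of failing agents. So the probability that some list has more than $\sqrt n$ failing agents is at most
$$2(2n+2)^n\exp\Big(-\frac{n^{3/2}}{2^\Delta\Delta^3}\Big).$$
This is below $1$ for all $n\ge n_0$, for a suitable $n_0=2^{O(\Delta)}$. ∎

*Proof of Theorem 5.* Take the market of Lemma 6 with $\Delta=d$. Choose $Z\subseteq R$ of size $z=\lfloor n/(2d)\rfloor$, and reset every left agent's value for the members of $Z$ to zero. Suppose $X$ is $d$-regular and DEF$\lfloor d/2\rfloor$.

At least $n-zd\ge n/2$ left bundles avoid $Z$. Apply Lemma 6 to their owners, and again with $P=R$. All but at most $2\sqrt n$ agents value some bundle on their side at $d$. Each such agent values her own bundle at $d-\lfloor d/2\rfloor\ge d/2$ or more.

Now add up the values that the agents outside $Z$ have for their own bundles. A match involving $Z$ contributes $0$, and every other match contributes $1$. Hence
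$$\frac d2\,(2n-z-2\sqrt n)\le d(n-z).$$
This gives $z\le2\sqrt n$, which is false once $n\ge64d^2$. ∎

Thus DEF1 can fail for every $d\ge2$, and $c^{\mathrm{rep}}(n,d)=d/2+1$ exactly for even $d$ and large $n$. For $d=2$, some agent values her own bundle at $0$ and another at $2$. So no positive multiplicative approximation of DEF1 can be guaranteed either.

## 5 Beyond One-Shot Matching

We now turn to the repeated model of Gollapudi et al., with values fixed over time. A *schedule* specifies a perfect matching for each day. After $t$ days, the accumulated matches form a $t$-regular multi-matching. In the market of Theorem 2, every schedule therefore violates DEF1 on day $4$.

**Theorem 6.** *The least $c$ such that every market has a schedule that is DEF$c$ up to each day is $\Theta(\sqrt n)$. The upper bound holds for SD-DEF$c$, by a periodic schedule computable in expected polynomial time.*

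*Proof.* Compute the two orders of Algorithm 1, and match $i_p$ to $j_{p+t}$ on day $t$. After $t$ days, each bundle consists of $\lfloor t/n\rfloor$ copies of the other side and an arc of length $t\bmod n$. By Lemma 2, two bundles on the same side differ by $O(\varphi(n))=O(\sqrt n)$ on every top set. For the lower bound, apply Theorem 3 to $c^{\mathrm{rep}}(n,\lfloor n/2\rfloor)$. ∎

Making each day's matches one at a time increases $c$ by at most one. So $O(\sqrt n)$ is also achievable up to each match. That model, however, allows agents to receive different numbers of matches, and the preceding lower bounds do not apply to it. We now remove the regularity assumption.

**Theorem 7.** *For every integer $c\ge1$ there is $n_0=2^{O(c)}$ such that, for all $n\ge n_0$, some market with values in $\{2,3\}$ has no DEF$c$ multi-matching with exactly $(6c+1)n$ matches. In particular, DEF$c$ up to each match cannot be guaranteed.*

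*Proof.* Let $d=6c+1$. Take the market of Lemma 6 with $\Delta=2d$, and add $2$ to every value. Liked partners are now worth $3$, and every match is worth $5$ in total to its two partners. Suppose $X$ has $dn$ matches and is DEF$c$.

Fix a side. Some agent on it has at most $d$ partners, and so has value at most $3d$. To her, a bundle of size $D$ is worth at least $2(D-c)$ after $c$ removals. Hence every bundle has size at most $3d/2+c\le2d$.

Let $P$ be the set of agents on this side with at least $d$ partners. Then $dn\le(d-1)n+2d|P|$, so $|P|\ge n/(2d)$. By Lemma 6, all but at most $\sqrt n$ agents on this side see a bundle of at least $d$ partners, each worth $3$ to them. By DEF$c$, each such agent has value at least $3(d-c)$.

Summing over both sides gives $6(d-c)(n-\sqrt n)\le5dn$, that is,
$$(30c+6)(n-\sqrt n)\le(30c+5)n.$$
This is false for $n>(30c+6)^2$. ∎

After scaling, these values lie in $\{2/3,1\}$, so they are binary in the sense of Gollapudi et al. The case $c=1$ shows that EF1-over-time can be impossible even for fixed binary valuations.

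## 6 Discussion

Two-sided EF1 cannot be guaranteed on any of the three time scales. For the first two, we have determined the best relaxation up to constant factors, which we did not try to optimize. Our counterexamples to DEF1 need diverse preferences on both sides, and need the sides to disagree. This suggests two restricted cases.

> **Open Question 1.** Does a complete DEF1 matching always exist if one side has identical valuations? What if $v_i(j)=v_j(i)$ for all pairs?

For complete matchings of small degree, Theorems 4 and 5 leave an additive gap of at most two.

> **Open Question 2.** Is $c(n,d)=\lfloor d/2\rfloor+1$ for every $d$ and all sufficiently large $n$?

Finally, for fairness up to each match, our bounds are $\Omega(\log n)$ and $O(\sqrt n)$.

> **Open Question 3.** Does dropping the degree constraints permit a guarantee of $o(\sqrt n)$ up to each match?
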